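\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\g}{\mathfrak g}
\newcommand{\borel}{\mathfrak b}
\newcommand{\cartan}{\mathfrak h}
\newcommand{\para}{\mathfrak p}
\newcommand{\levi}{\mathfrak l}
\newcommand{\nil}{\mathfrak n}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\un}{\mathbf 1}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Wst}{W'_{w\cdot\lambda}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GInd}{\operatorname{GInd}}
\newcommand{\SInd}{\operatorname{SInd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
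\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Derb}{\operatorname{Der}^b}
\newcommand{\Hotb}{\operatorname{Hot}^b}
\newcommand{\MT}{\operatorname{MTDer}_{(B)}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[Parabolic Induction via Rigidity]{Graded and Geometric Parabolic Induction via Rigidity of Soergel Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Eberhardt's theorem that parabolic induction on integral blocks of category $\cO$ lifts to the graded category, that the lift is a pull-push functor on stratified mixed Tate motives, and that it acts on Soergel modules through a Rouquier complex. We characterize the Rouquier functor by three properties, which can be read off from the definitions of both the algebraic and the geometric functor.

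For singular blocks we also remove a direct sum from the original statement.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Graded Parabolic Induction}
Consider a complex reductive Lie algebra $\g$ with parabolic, Borel and Cartan subalgebras $\para\supset\borel\supset\cartan$. Write $\levi$ for the Levi factor of $\para$ and $W'\subset W$ for the Weyl groups of $\levi$ and $\g$. This article is about the exact functor
\[
\Ind=U(\g)\otimes_{U(\para)}-\;:\;\cO_{w\cdot\lambda}(\levi)\to\cO_\lambda(\g),
\]
where $\lambda$ is a dominant integral weight, possibly singular, with stabilizer $W_\lambda$, and $w$ is the shortest element of $W'wW_\lambda$. Every block of $\cO(\levi)$ which induces into $\cO_\lambda(\g)$ has this form.

We give a new proof of the main results of Eberhardt \cite{Ebe16}. The first concerns the graded category $\cO^\ZZ$ of \cite{Soe90,BGS96} and its forgetful functor $v$.

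\begin{theorem*}[Theorem \ref{thm:gradable}]
There is a functor $\widehat{\Ind}:\cO^\ZZ_{w\cdot\lambda}(\levi)\to\cO^\ZZ_\lambda(\g)$ which commutes with grading shifts and satisfies $v\,\widehat{\Ind}\cong\Ind v$.
\end{theorem*}

\subsection{Geometric Parabolic Induction}
The lift comes from the Langlands dual group $G$. Let $P,Q\subset G$ be the standard parabolic subgroups with Weyl groups $W'$ and $W_\lambda$. The orbit $PwQ/Q$ fibres over a flag variety of $P$, and the maps
\[
P/Q_w\xleftarrow{\;p\;}PwQ/Q\xrightarrow{\;h\;}G/Q
\]
define Eberhardt's \emph{geometric parabolic induction} $\GInd_w=h_*p^!$. It acts on stratified mixed Tate motives, which by Soergel--Wendt \cite{SW18} form graded versions of the two derived blocks.

\begin{theorem*}[Theorem \ref{thm:main}(2)]
The two composites in the square
\[
\begin{tikzcd}[column sep=1.6cm]
\MT(P/Q_w)\arrow[r,"\GInd_w"]\arrow[d,"v"']&\MT(G/Q)\arrow[d,"v"]\\
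\Derb(\cO_{w\cdot\lambda}(\levi))\arrow[r,"\Ind"]&\Derb(\cO_\lambda(\g))
\end{tikzcd}
\]
are naturally isomorphic.
\end{theorem*}

For regular $\lambda$ this is proved in \cite[\S4.2]{Ebe16}. For singular $\lambda$ it is proved there for direct sums of copies of the two functors, and for the functors themselves on the abelian hearts. A route to the full statement is outlined there but not carried out. We prove both versions.

\subsection{Soergel Modules}
For regular $\lambda$, all four categories are homotopy categories of graded or ungraded Soergel modules. Regarded as modules over $S=\operatorname{Sym}(\cartan)$, the Soergel modules for $\levi$ are among those for $\g$. Let $R_w$ be the Rouquier complex of $w$.

\begin{theorem*}[Theorems \ref{thm:indregular} and \ref{thm:gindregular}]
For regular $\lambda$, both $\Ind$ and $\GInd_w$ correspond to $R_w\otimes_S-$.
\end{theorem*}

In \cite{Ebe16} this is shown by two inductions on the length of $w$, one algebraic and one geometric. Each needs a base case, a description of how induction interacts with translation out of a wall, and a natural wall crossing triangle whose cone has to be made functorial.

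We replace both inductions by one uniqueness statement, Theorem \ref{thm:rigidity}. Let $F$ be either functor, and let $\Phi=R_w^{-1}F$. Since $F$ is fully faithful and sends standard objects to standard objects, $\Phi$ fixes each Soergel module up to isomorphism. Since $F$ and $R_w$ both twist the action of $S$ by $w$, the functor $\Phi$ is $S$-linear. The coinvariant algebra $C'$ of $W'$ is itself a Soergel module, so
\[
M=\Hom(C',M)\cong\Hom(\Phi C',\Phi M)\cong\Hom(C',\Phi M)=\Phi M,
\]
naturally in $M$. Singular blocks are then reached by translation onto the walls, and Nakayama's lemma removes the direct sum.

We use the theorems of Soergel and Soergel--Wendt which are needed to state the result, textbook facts, the invertibility of Rouquier complexes \cite{Rou06}, and the universal property of $\Hotb$ \cite{Sos19}. The last of these is a formal statement, and takes the place of the compatibility of tilting with functors in \cite[Appendix A]{Ebe16}. No result of \cite{Ebe16} is used.

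Several ideas are borrowed. The formulas for the functors, the passage to singular blocks through Propositions \ref{prop:translation} and \ref{prop:geomtranslation}, and the suggestion to work with enhancements come from \cite{Ebe16}. The eigenspace argument in Theorem \ref{thm:indregular} is standard; compare \cite{SS15} and \cite{CMZ17}, where parabolic induction relates blocks for $\levi$ to subquotients of $\cO(\g)$. Theorem \ref{thm:rigidity} is close in spirit to the characterization of the grading on $\cO$ by the action of the center \cite{RS15} and to the uniqueness of highest weight covers \cite{Rou08}.

\subsection{Conventions}
Categories and functors are $\CC$-linear. Gradings are shifted by the rule $(M\sh n)^i=M^{i+n}$, and $v$ forgets them. If $f\in S$, then $f_M$ denotes multiplication by $f$ on a module or complex $M$; in the graded case it is a morphism $M\to M\sh{\deg f}$. A triangulated functor is \emph{enhanced} if it comes from an exact functor of the underlying stable $\infty$-categories. This holds for all the specific functors below and enters only through Proposition \ref{prop:extension}.

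\section{Category $\cO$ and Parabolic Induction}

\subsection{Setup}
We keep $\lambda$ and $w$ as in the introduction; dominance and stabilizers refer to the dot action. Fix also a regular dominant integral weight $\mu$. Then $w\cdot\mu$ and $w\cdot\lambda$ are dominant for $\levi$, and the stabilizer of the latter in $W'$ is $\Wst=W'\cap wW_\lambda w^{-1}$. We have $\ell(xw)=\ell(x)+\ell(w)$ for $x\in W'$. Write $\g=\nil^-\oplus\levi\oplus\nil$ with $\para=\levi\oplus\nil$. Let $M(\nu)$ and $M'(\nu)$ be the Verma modules for $\g$ and $\levi$, and $\chi_\nu$ and $\chi'_\nu$ their central characters. Induction in stages gives $\Ind M'(\nu)=M(\nu)$.

Grade $S$ by placing $\cartan$ in degree $2$, and put
\[
C=S/(S_+^{W}),\qquad D=C^{W_\lambda},\qquad C'=S/(S_+^{W'}),\qquad D'=(C')^{\Wst}.
\]
Let $r$ and $r'$ denote restriction from $C$ to $D$ and from $C'$ to $D'$. By Chevalley's theorem, $C'$ is free over $D'$, with one basis element of degree $2\ell(x)$ for each $x\in\Wst$. Thus
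\begin{equation}\label{eq:free}
r'(C'\otimes_{D'}-)\cong\bigoplus_{x\in\Wst}\id\sh{-2\ell(x)}.
\end{equation}

\subsection{Category $\cO$}
\emph{Soergel modules} over $C$ are the direct summands of finite sums of modules $S\otimes_{S^{s_1}}\cdots S\otimes_{S^{s_k}}\CC$, for simple reflections $s_i$. Soergel modules over $D$ are the summands of their restrictions. We write $\cS(D)$ for this category and $\cK(D)=\Hotb(\cS(D))$. Keeping the gradings and allowing even shifts gives $\cS^\ev(D)$ and $\cK^\ev(D)$. Viewing everything as an $S$-module, we have full subcategories
\[
\cK(C')\subset\cK(C),\qquad\cK^\ev(C')\subset\cK^\ev(C).
\]
The following facts hold for every dominant integral $\lambda$, and equally for $\levi$.

\begin{enumerate}
\item[(O1)] (\cite[Endomorphismensatz, Struktursatz]{Soe90}) Sending $z$ to the class of the polynomial $\xi\mapsto\chi_{\lambda+\xi}(z)$ maps the center $Z(\g)$ of $U(\g)$ onto $D$. This identifies $D$ with the endomorphism ring of the antidominant projective in $\cO_\lambda(\g)$. Taking homomorphisms out of that module is an equivalence from projectives to $\cS(D)$, which sends $M(\lambda)$ to $\CC$. In particular $D$ is a Soergel module. Passing to projective resolutions, we get an equivalence
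\[
\VV:\Derb(\cO_\lambda(\g))\xrightarrow{\sim}\cK(D)
\]
which turns the action of $z$ into multiplication by its image in $D$.

\item[(O2)] (\cite[Theorem 10]{Soe90}, \cite[7.6, 7.14]{Hum08}) Under $\VV$, the translation functor $T_\mu^\lambda$ corresponds to $r$, and its biadjoint $T^\mu_\lambda$ to $C\otimes_D-$, which therefore preserves Soergel modules. We have $T_\mu^\lambda M(y\cdot\mu)\cong M(y\cdot\lambda)$ for $y\in W$. If $W_\lambda=\{e,s\}$ and $ys>y$, there is an exact sequence
\[
0\to M(y\cdot\mu)\to T_\lambda^\mu T_\mu^\lambda M(y\cdot\mu)\to M(ys\cdot\mu)\to0.
\]

\item[(O3)] (\cite{BGS96}) Each indecomposable Soergel module has an even grading, unique up to isomorphism and shift. So the endomorphism algebra $A$ of their sum is evenly graded. The block $\cO_\lambda(\g)$ is equivalent to the category of finite dimensional right $A$-modules, and $\cO^\ZZ_\lambda(\g)$ is the category of graded ones. The evenly graded modules form a subcategory $\cO^\ev_\lambda(\g)$, and $\Derb(\cO^\ev_\lambda(\g))\cong\cK^\ev(D)$ compatibly with $v$ and $\VV$.

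\item[(O4)] (\cite[3.10, 6.13]{Hum08}, \cite{BGS96,Str03}) Projectives have Verma flags, and graded projectives are filtered by graded lifts of Verma modules. These lifts are unique up to shift. The kernel of a surjection between modules with Verma flags has a Verma flag.
\end{enumerate}

\subsection{Rouquier Complexes}
This subsection applies to both $\cK$ and $\cK^\ev$, with shifts ignored in the former. For a simple reflection $s$ with coroot $a\in\cartan$, let
\[
R_s=\bigl(S\xrightarrow{\;d\;}S\otimes_{S^s}S\sh2\bigr),\qquad d(1)=a\otimes1+1\otimes a,
\]
in cohomological degrees $-1$ and $0$. For a reduced expression $y=s_1\cdots s_k$ let $R_y=R_{s_k}\otimes_S\cdots\otimes_SR_{s_1}$. Up to homotopy, $R_y$ is independent of the expression and has an inverse which is again a complex of Soergel bimodules \cite[Proposition 3.2, Lemma 3.3]{Rou06}. We also write $R_y$ for the autoequivalence $R_y\otimes_S-$ of $\cK(C)$. Replacing $S$ by $C$ in these formulas, as in \cite{Ebe16}, gives the same functor.

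The \emph{standard objects} of $\cK(C)$ are the complexes $\Delta_y=R_y\CC$ for $y\in W$, together with their even shifts in the graded case. Those with $y\in W'$ are the standard objects of $\cK(C')$, and
\begin{equation}\label{eq:standard}
R_w\Delta_x\cong\Delta_{xw}\qquad\text{for }x\in W'.
\end{equation}
The next two lemmas are well known.

\begin{lemma}\label{lem:rouquier}
Let $N\in\cK(C)$.
\begin{enumerate}
\item For $y\in W$ and $f\in\cartan$ we have $f_{R_yN}=R_y((yf)_N)$.
\item Let $r_s:\cK(C)\to\cK(C^s)$ be restriction and $r_s^!$ its right adjoint. If $\End(r_sN)=\CC$, then each non-zero morphism $N\to r_s^!r_sN$ has cone $R_sN$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to show that, on $R_s$, left multiplication by $f$ is homotopic to right multiplication by $sf$. If $sf=f$, they are equal. If $f=a$, their difference is multiplication by $a\otimes1+1\otimes a$, and the product map $S\otimes_{S^s}S\to S$ is a null-homotopy.

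(2) We have $r_s^!=C\otimes_{C^s}-\sh2$ with unit given by $d$, so the cone of the unit is $R_sN$. The unit spans $\Hom(N,r_s^!r_sN)=\End(r_sN)$.
\end{proof}

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item For $y\in W$ we have $\VV M(y\cdot\mu)\cong\Delta_y$ in the ungraded category.
\item An object $M\in\cK(C)$ is isomorphic to a Soergel module if and only if it is an iterated extension of standard objects and $\Hom(M,\Delta[1])=0$ for all standard objects $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The case $y=e$ is in (O1). The step from $y$ to $ys>y$ is Lemma \ref{lem:rouquier}(2) applied to the sequence in (O2), since Verma modules have only scalar endomorphisms.

(2) Soergel modules correspond to projectives, so the conditions are necessary by (1) and (O4). For the converse we may forget the grading, which affects neither projectivity nor the vanishing of $\Ext^1$ into all shifts of a module. Then $M$ is a module with a Verma flag. Choose a surjection onto $M$ from a projective. Its kernel $K$ has a Verma flag, so $\Ext^1(M,K)=0$ and the surjection splits.
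\end{proof}

\subsection{Rigidity of Soergel Modules}
We can now characterize $R_w$.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $F:\cK(C')\to\cK(C)$ be an enhanced functor such that
\begin{enumerate}
\item[(a)] $F\Delta_x\cong\Delta_{xw}$ for all $x\in W'$;
\item[(b)] $F$ is faithful on $\cS(C')$, and $\Hom(FM,F\Delta[1])=0$ for all $M\in\cS(C')$ and all standard objects $\Delta\in\cK(C')$;
\item[(c)] $f_{FM}=F((wf)_M)$ for all $f\in\cartan$ and $M\in\cS(C')$.
\end{enumerate}
Then $F$ is isomorphic to the restriction of $R_w$. The same holds for $\cK^\ev$, if $F$ comes with an isomorphism $F\sh2\cong\sh2F$, which is used to read \textup{(c)}.
\end{theorem}

By Lemma \ref{lem:standard}(2), condition (b) holds whenever $F$ is fully faithful.

\begin{proof}
Let $\Phi=R_w^{-1}F$. By (a) and \eqref{eq:standard}, $\Phi$ fixes each standard object of $\cK(C')$ up to isomorphism. These objects generate $\cK(C')$ by Lemma \ref{lem:standard}(2). Hence $\Phi$ is an endofunctor of $\cK(C')$ which is the identity on the Grothendieck group.

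Let $M\in\cS(C')$. Then $\Phi M$ is an iterated extension of standard objects, and $\Hom(\Phi M,\Delta[1])=0$ for all standard $\Delta\in\cK(C')$ by (b). By Lemma \ref{lem:standard}(2) for $\levi$, we may regard $\Phi M$ as an object of $\cS(C')$. The indecomposable Soergel modules form a basis of the Grothendieck group, so $\Phi M\cong M$.

It remains to find a natural isomorphism. In the graded case $\Phi$ commutes with $\sh2$, so it acts on homogeneous module maps of every degree; below we take $m$ homogeneous and extend linearly. By (c) and Lemma \ref{lem:rouquier}(1),
\begin{equation}\label{eq:linear}
\Phi(f_M)=f_{\Phi M}\qquad\text{for }f\in\cartan.
\end{equation}
Since $\Phi C'\cong C'$, we can fix a generator $u$ of $\Phi C'$, of degree $0$ in the graded case. For $m\in M$ let $\hat m:C'\to M$ be the module map with $\hat m(1)=m$, and define
\[
\eta_M:M\to\Phi M,\qquad \eta_M(m)=\Phi(\hat m)(u).
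\]
This map preserves degrees. For a module map $\varphi:M\to N$ in $\cS(C')$, of any degree, we have $\widehat{\varphi(m)}=\varphi\hat m$ and hence $\eta_N\varphi=\Phi(\varphi)\eta_M$. Taking $\varphi=f_M$ and using \eqref{eq:linear}, we see that $\eta_M$ is $S$-linear. If $\eta_M(m)=0$, then $\Phi(\hat m)=0$ because $u$ generates, so $m=0$ by (b). As $M$ and $\Phi M$ have the same dimension, $\eta_M$ is bijective.

Thus $\Phi\cong\id$ on $\cS(C')$, and by Proposition \ref{prop:extension} on all of $\cK(C')$.
\end{proof}

\subsection{Parabolic Induction and Translation Functors}
Only translation onto the walls is needed.

\begin{proposition}\label{prop:translation}
On $\cO_{w\cdot\mu}(\levi)$ we have $T_\mu^\lambda\Ind\cong\Ind T_{w\cdot\mu}^{w\cdot\lambda}$.
\end{proposition}
\begin{proof}
Let $E$ be the simple finite dimensional $\g$-module with extremal weight $\lambda-\mu$, and $\pr_\lambda$ the projection to $\cO_\lambda(\g)$. The composition factors $E_i$ of $E$ as a $\para$-module are simple $\levi$-modules killed by $\nil$. By the tensor identity, $T_\mu^\lambda\Ind\cong\pr_\lambda\bigl(U(\g)\otimes_{U(\para)}(-\otimes E)\bigr)$. So this functor is filtered with subquotients the exact functors $\pr_\lambda\Ind(-\otimes E_i)$.

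The weight $w(\lambda-\mu)$ is a vertex of the convex hull of the weights of $E$, so it is extremal in the factor $E_j$ containing it. Hence $T_{w\cdot\mu}^{w\cdot\lambda}$ is a direct summand of $-\otimes E_j$, and $\Ind T_{w\cdot\mu}^{w\cdot\lambda}$ is a direct summand of the $j$-th subquotient.

By (O2), both functors in the statement send $M'(xw\cdot\mu)$ to $M(xw\cdot\lambda)$ for $x\in W'$. So the complementary summand and all other subquotients vanish on Verma modules. Being exact, they vanish on simple modules and are therefore zero.
\end{proof}

\subsection{Parabolic Induction and Soergel Modules}

\begin{theorem}\label{thm:indregular}
On $\Derb(\cO_{w\cdot\mu}(\levi))$ we have $\VV\Ind\cong R_w\VV$.
\end{theorem}
\begin{proof}
We apply Theorem \ref{thm:rigidity} to $F=\VV\Ind\VV^{-1}$.

(a) This follows from $\Ind M'(xw\cdot\mu)=M(xw\cdot\mu)$ and Lemma \ref{lem:standard}(1) for $\levi$ and $\g$.

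(b) Choose $\zeta\in\cartan$ on which the simple roots of $\levi$ vanish and the other simple roots take the value $1$. It acts on all modules in $\cO_{w\cdot\mu}(\levi)$ by the same scalar $c$. For such a module $M$, the eigenvalues of $\zeta$ on $\Ind M=U(\nil^-)\otimes M$ lie in $c-\ZZ_{\geq0}$, and the $c$-eigenspace is $M$. So $\Ind$ is faithful.

Now let $M,N\in\cO_{w\cdot\mu}(\levi)$ with $M$ projective, and let
\[
0\to\Ind N\to Y\to\Ind M\to0
\]
be exact in $\cO(\g)$. The $c$-eigenspaces form an exact sequence $0\to N\to Y_c\to M\to0$ in $\cO(\levi)$, which has a splitting $M\to Y_c$. Since $\nil$ raises eigenvalues, it kills $Y_c$. So the splitting extends to a map $\Ind M\to Y$, which splits the first sequence. Hence $\Ext^1(\Ind M,\Ind N)=0$.

(c) By (O1) there is $z\in Z(\g)$ such that $\phi(\xi)=\chi_{\mu+\xi}(z)$ has the same class in $C$ as $f$. Let $z'\in Z(\levi)$ be its Harish-Chandra projection, so that $z-z'\in U(\g)\nil$. Then $z$ acts as $z'$ on $1\otimes M$, and hence as $\Ind(z')$ on $\Ind M$, for any $\levi$-module $M$. Taking Verma modules gives $\chi'_\nu(z')=\chi_\nu(z)$ for all $\nu$. Therefore
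\[
\chi'_{w\cdot\mu+\xi}(z')=\chi_{w\cdot(\mu+w^{-1}\xi)}(z)=\phi(w^{-1}\xi)=(w\phi)(\xi).
\]
So under $\VV$ the action of $z$ becomes $f$ and the action of $z'$ becomes $wf$.
\end{proof}

\section{Geometric Parabolic Induction}

\subsection{Stratified Mixed Tate Motives}
Let $G\supset B\supset T$ be Langlands dual to $\g\supset\borel\supset\cartan$, so that $X^*(T)\otimes\CC=\cartan$. We use the motivic triangulated category $\mathcal T$ on complex varieties which is attached in \cite[\S2]{SW18} to the semisimplified Hodge realization. It has the six functors, with base change, localization and homotopy invariance. For motives we write $\sh{2i}=(i)[2i]$. The dualizing object of a smooth variety $Y$ is $\omega_Y=\un_Y\sh{2\dim Y}$.

We recall two facts from \cite[Theorem 2, \S4, \S9]{SW18}. They hold for every standard parabolic $Q$, and equally for the flag varieties of $P$, which are those of its Levi factor. Let $\pi:G/B\to G/Q$ be the projection.

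\begin{enumerate}
\item[(G1)] For a $B$-orbit $j:O\hookrightarrow G/Q$ put $\nabla_O=j_*\omega_O$. Then $\End(\nabla_O)=\CC$, and $\MT(G/Q)$ is the triangulated subcategory of $\mathcal T(G/Q)$ generated by the Tate twists of these objects. Its \emph{weight zero} objects are the summands of finite sums of shifts $\sh{2i}$ of Bott--Samelson motives. In particular $\pi_*$ preserves weight zero.

\item[(G2)] Identify $C$ with $H^*(G/B)$ by sending $\gamma\in X^*(T)$ to the Chern class of the associated line bundle $\cL_\gamma$. Then $\pi^*$ identifies $H^*(G/Q)$ with $D$. Hypercohomology $\bigoplus_i\Hom(\un,-\sh{2i})$ is an equivalence from weight zero motives to $\cS^\ev(D)$, and tilting extends it to an equivalence
\[
\HH:\MT(G/Q)\xrightarrow{\sim}\cK^\ev(D).
\]
\end{enumerate}

\begin{lemma}\label{lem:dictionary}
We have $\HH\pi_*\cong r\HH$ and $\HH\sh2\cong\sh2\HH$. Under the second isomorphism, the action of $c_1(\cL_\gamma)$ on any $M\in\MT(G/B)$ becomes $\gamma_{\HH M}$.
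\end{lemma}
\begin{proof}
On weight zero motives, this follows from the definition of hypercohomology and the adjunction $(\pi^*,\pi_*)$. By Proposition \ref{prop:extension} the two isomorphisms extend to all motives, and by its uniqueness statement the two actions agree everywhere.
\end{proof}

\begin{lemma}\label{lem:geomstandard}
For $y\in W$ and $O_y=ByB/B$ we have $\HH\nabla_{O_y}\cong\Delta_y$.
\end{lemma}
\begin{proof}
The motive $\nabla_{O_e}$ has weight zero and hypercohomology $\CC$. Let $ys>y$, and let $\pi$ be the projection for the minimal parabolic $B\cup BsB$. It maps $O_y$ isomorphically onto an orbit $O$, so $\pi_*\nabla_{O_y}=\nabla_O$. The preimage $k:Z\hookrightarrow G/B$ of $O$ consists of the closed part $O_y$ and the open part $O_{ys}$. Base change gives $\pi^!\nabla_O=k_*\omega_Z$, and localization on $Z$ gives a triangle
\[
\nabla_{O_y}\to\pi^!\pi_*\nabla_{O_y}\to\nabla_{O_{ys}}\xrightarrow{+1}.
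\]
Its first map is non-zero because $\nabla_{O_{ys}}$ is indecomposable. These triangles also show that the right adjoint $\pi^!$ of $\pi_*$ preserves stratified mixed Tate motives. The claim follows by induction from Lemmas \ref{lem:dictionary} and \ref{lem:rouquier}(2).
\end{proof}

\subsection{Flag Varieties}
Let $P$, $Q$ and $Q_w$ be the standard parabolic subgroups with Weyl groups $W'$, $W_\lambda$ and $\Wst$, and let $U_P$ be the unipotent radical of $P$. Since $w$ is shortest in its double coset, $Q_w=U_P(P\cap wQw^{-1})$; see \cite[\S2.8]{Car85}. So there is a $P$-equivariant map
\[
p:PwQ/Q\to P/Q_w,\qquad gwQ\mapsto gQ_w.
\]
Its fibre over the base point is $Q_wwQ/Q=U_PwQ/Q$. As $U_P\subset B\subset Q_w$, this is the cell $BwQ/Q\cong\mathbb A^{\ell(w)}$. The map $p$ is Zariski locally trivial because $P\to P/Q_w$ has local sections. Let $h:PwQ/Q\hookrightarrow G/Q$ be the inclusion, and put
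\[
\GInd_w=h_*p^!\cong h_*p^*\sh{2\ell(w)}.
\]
For $x\in W'$, the preimage under $p$ of $BxQ_w/Q_w$ is $BxU_PwQ/Q=BxwQ/Q$. Base change gives
\begin{equation}\label{eq:gindstandard}
\GInd_w\nabla_{BxQ_w/Q_w}\cong\nabla_{BxwQ/Q}.
\end{equation}
In particular $\GInd_w$ maps $\MT(P/Q_w)$ to $\MT(G/Q)$. With $B$ in place of $Q$ we get $B$ in place of $Q_w$, and we then write $p_B$, $h_B$ and $\GInd^B_w$.

\subsection{Geometric Parabolic Induction and Translation Functors}
Let $\pi':P/B\to P/Q_w$ be the projection.

\begin{proposition}\label{prop:geomtranslation}
We have $\pi_*\GInd_w^B\cong\GInd_w\pi'_*$.
\end{proposition}
\begin{proof}
Let $\tilde\pi$ be the restriction of $\pi$, and consider the $P$-equivariant square
\[
\begin{tikzcd}
PwB/B\arrow[r,"p_B"]\arrow[d,"\tilde\pi"']&P/B\arrow[d,"\pi'"]\\
PwQ/Q\arrow[r,"p"]&P/Q_w.
\end{tikzcd}
\]
On the fibres over the base points it induces $BwB/B\to BwQ/Q$, which is an isomorphism because $w$ is shortest in $wW_\lambda$. So the square is Cartesian, and $\pi_*h_{B*}p_B^!\cong h_*\tilde\pi_*p_B^!\cong h_*p^!\pi'_*$.
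\end{proof}

\subsection{Geometric Parabolic Induction and Soergel Modules}

\begin{theorem}\label{thm:gindregular}
On $\MT(P/B)$ we have $\HH\GInd^B_w\cong R_w\HH$.
\end{theorem}
\begin{proof}
The functor $F=\HH\GInd_w^B\HH^{-1}$ commutes with $\sh2$. We apply the graded form of Theorem \ref{thm:rigidity}.

(a) This is \eqref{eq:gindstandard} together with Lemma \ref{lem:geomstandard}.

(b) The functor $h_{B*}$ is fully faithful because $h_B$ is an immersion, and $p_B^*$ is fully faithful by homotopy invariance.

(c) Let $\gamma\in X^*(T)$. The line bundles $h_B^*\cL_\gamma$ and $p_B^*\cL_{w\gamma}$ on the orbit $PwB/B$ are $P$-equivariant, and $T$ acts on their fibres at $wB$ by the same character. The stabilizer $P\cap wBw^{-1}$ is the product of $T$ and a unipotent group, so the bundles are isomorphic. Hence $h_B^*c_1(\cL_\gamma)=p_B^*c_1(\cL_{w\gamma})$.

By adjunction, a cohomology class $c$ acts on $h_{B*}N$ as $h_{B*}$ of the action of $h_B^*c$ on $N$. A class $p_B^*c'$ acts on $p_B^*M$ as $p_B^*$ of the action of $c'$ on $M$. Thus $c_1(\cL_\gamma)$ acts on $\GInd^B_wM$ as $\GInd^B_w$ of the action of $c_1(\cL_{w\gamma})$. By Lemma \ref{lem:dictionary} this is (c) for $f=\gamma$, and such elements span $\cartan$.
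\end{proof}

\section{Main Results}

\subsection{Setup}
On motives, $v$ denotes the composite $\VV^{-1}v\,\HH$. Following \cite{Ebe16}, we put $n=|\Wst|$ and
\[
\overline{\GInd}_w=\bigoplus_{x\in\Wst}\GInd_w(-)(-\ell(x))[-2\ell(x)],\qquad
\overline{\SInd}_w=r\,R_w(C'\otimes_{D'}-).
\]
The second formula makes sense with or without gradings. For regular $\lambda$ the two functors are $\GInd_w$ and $R_w$.

\subsection{Geometric Parabolic Induction and Parabolic Induction}
Part (1) of the next statement is the main theorem of \cite{Ebe16}.

\begin{theorem}\label{thm:main}
Let $\lambda$ be any dominant integral weight and $w$ the shortest element of $W'wW_\lambda$.
\begin{enumerate}
\item Each of the three squares below is commutative up to an isomorphism of functors.
\[
\begin{tikzcd}[column sep=2cm]
\MT(P/Q_w)\arrow[r,"\overline{\GInd}_w"]\arrow[d,"\HH"',"\wr"]&\MT(G/Q)\arrow[d,"\HH","\wr"']\\
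\cK^\ev(D')\arrow[r,"\overline{\SInd}_w"]\arrow[d,"v"']&\cK^\ev(D)\arrow[d,"v"]\\
\cK(D')\arrow[r,"\overline{\SInd}_w"]&\cK(D)\\
\Derb(\cO_{w\cdot\lambda}(\levi))\arrow[r,"\Ind^{\oplus n}"]\arrow[u,"\VV","\wr"']&\Derb(\cO_\lambda(\g))\arrow[u,"\VV"',"\wr"]
\end{tikzcd}
\]
\item On $\MT(P/Q_w)$ we have $v\GInd_w\cong\Ind v$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\mathbf I=\VV\Ind\VV^{-1}:\cK(D')\to\cK(D)$ and $\mathbf G=\HH\GInd_w\HH^{-1}:\cK^\ev(D')\to\cK^\ev(D)$. We have
\begin{equation}\label{eq:onwall}
\mathbf I\,r'\cong rR_w\ \text{ on }\cK(C'),\qquad \mathbf G\,r'\cong rR_w\ \text{ on }\cK^\ev(C').
\end{equation}
The first isomorphism combines (O2), Proposition \ref{prop:translation} and Theorem \ref{thm:indregular}. The second combines Lemma \ref{lem:dictionary}, Proposition \ref{prop:geomtranslation} and Theorem \ref{thm:gindregular}.

(1) Precompose \eqref{eq:onwall} with $C'\otimes_{D'}-$ and use \eqref{eq:free}. This gives the bottom and top squares. The middle square commutes by definition.

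(2) By \eqref{eq:onwall} we have $v\mathbf G\,r'\cong rR_wv\cong\mathbf I\,v\,r'$. Lemma \ref{lem:cancel} gives $v\mathbf G\cong\mathbf I\,v$.
\end{proof}

\subsection{Graded Parabolic Induction}

\begin{theorem}\label{thm:gradable}
Geometric parabolic induction induces an exact functor
\[
\widehat{\Ind}:\cO^\ZZ_{w\cdot\lambda}(\levi)\to\cO^\ZZ_\lambda(\g)
\]
with $v\,\widehat{\Ind}\cong\Ind v$ and $\widehat{\Ind}\sh k\cong\sh k\widehat{\Ind}$ for all $k\in\ZZ$.
\end{theorem}
\begin{proof}
By (O3) we may view $\mathbf G$ as a functor $\Derb(\cO^\ev_{w\cdot\lambda}(\levi))\to\Derb(\cO^\ev_\lambda(\g))$. It commutes with $\sh2$, and $v\mathbf G\cong\Ind v$ by Theorem \ref{thm:main}(2). The functor $\Ind$ is exact and $v$ detects the vanishing of cohomology, so $\mathbf G$ restricts to an exact functor between the hearts. Each graded module is canonically a sum $M\oplus N\sh1$ with $M$ and $N$ even. Sending it to $\mathbf GM\oplus(\mathbf GN)\sh1$ defines $\widehat{\Ind}$.
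\end{proof}

\appendix
\section{Two Facts on Functors}

\subsection{Extending Natural Transformations}
Homotopy categories and derived categories underlie stable $\infty$-categories through their dg structures. So does $\mathcal T(X)$, through the model category which defines it. The following functors are enhanced: those induced by dg functors; the derived Quillen functors $f^*$, $f_*$ and $M\otimes-$ on motives \cite{CD19}; composites of enhanced functors; and inverses of enhanced equivalences. This covers $\Ind$, $\VV$, $r$, $R_w^{\pm1}$, $\pi_*$, $\sh2$ and $\GInd_w$. It covers $\HH$ too, because tilting is a zigzag of equivalences induced by dg functors \cite[Appendix B]{SW18}. Likewise, multiplication by $f\in S$ and tensoring with a morphism $\un\to\un\sh2$ are enhanced natural transformations.

For stable $\infty$-categories with bounded weight structures, restriction is an equivalence from weight exact functors to additive functors between the hearts \cite[Proposition 3.3]{Sos19}. We need only the case of $\Hotb(\mathcal A)$ with its usual weight structure, whose heart is the ordinary category $\mathcal A$.

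\begin{proposition}[\cite{Sos19}]\label{prop:extension}
Let $\mathcal A$ and $\mathcal B$ be idempotent complete additive categories. Let $F_1,F_2:\Hotb(\mathcal A)\to\Hotb(\mathcal B)$ be enhanced functors which map $\mathcal A$ into $\mathcal B$, up to isomorphism. Then each natural transformation $F_1|_{\mathcal A}\to F_2|_{\mathcal A}$ extends to an enhanced natural transformation $F_1\to F_2$, uniquely up to homotopy. Isomorphisms extend to isomorphisms.
\end{proposition}

Through $\HH$, this applies also to stratified mixed Tate motives on flag varieties, with the weight zero motives in the role of $\mathcal A$ or $\mathcal B$.

\subsection{Cancelling a Restriction Functor}

\begin{lemma}\label{lem:cancel}
Let $F_1,F_2:\cK^\ev(D')\to\cK(D)$ be $\CC$-linear functors. If $F_1r'\cong F_2r'$ on $\cK^\ev(C')$, then $F_1\cong F_2$.
\end{lemma}
\begin{proof}
Let $\alpha:F_1r'\to F_2r'$ be an isomorphism. Choose a homogeneous $D'$-basis $b_1=1,b_2,\dots,b_n$ of $C'$. Then $b_2,\dots,b_n$ lie in the ideal $C'_+$ of elements of positive degree. For $M\in\cK^\ev(D')$ let $\widetilde M=C'\otimes_{D'}M$. Let $\iota:M\to r'\widetilde M$ and $\epsilon:r'\widetilde M\to M$ be the inclusion of and projection to the summand $b_1\otimes M$. We show that the natural map
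\[
\beta_M=F_2(\epsilon)\circ\alpha_{\widetilde M}\circ F_1(\iota):F_1M\to F_2M
\]
is invertible.

By (O3), $\cK(D)$ is the bounded derived category of finite dimensional $A$-modules; let $H^k$ be its cohomology functors. Fix $M$ and $k$, and for $j=1,2$ put
\[
V_j=\bigoplus_{i\in\ZZ}H^kF_j(M\sh{2i}),\qquad \widetilde V_j=\bigoplus_{i\in\ZZ}H^kF_j(r'\widetilde M\sh{2i}).
\]
Applying $H^kF_j$ to the multiplication maps makes $V_j$ a graded $D'$-module and $\widetilde V_j$ a graded $C'$-module. Since $F_j$ is additive, $\iota$ induces an isomorphism $C'\otimes_{D'}V_j\cong\widetilde V_j$. By naturality, $\beta:V_1\to V_2$ is $D'$-linear and $\alpha:\widetilde V_1\to\widetilde V_2$ is a $C'$-linear isomorphism.

By construction $\alpha(1\otimes u)\equiv1\otimes\beta(u)$ modulo $C'_+\widetilde V_2$. Reducing $\alpha$ modulo $C'_+$, we see that $\beta$ induces an isomorphism $V_1/D'_+V_1\to V_2/D'_+V_2$. As $D'_+$ is nilpotent, $\beta$ is surjective by Nakayama's lemma. In particular $H^k\beta_M$ is surjective. Exchanging $F_1$ and $F_2$ gives a surjection in the other direction, so $H^kF_1M$ and $H^kF_2M$ have the same finite dimension. Hence $H^k\beta_M$ is bijective for every $k$.
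\end{proof}

\end{document}
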